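\documentclass[11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{tikz-cd}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\kk}{\Bbbk}
\newcommand{\Aa}{\mathcal A}
\newcommand{\Bb}{\mathcal B}
\newcommand{\Nn}{\mathcal N}
\newcommand{\Ff}{\mathcal F}
\newcommand{\ZZ}{\mathcal Z}
\newcommand{\m}{\mathfrak m}
\newcommand{\ttt}{\mathfrak t}
\newcommand{\eps}{\varepsilon}
\newcommand{\aff}{\mathrm{aff}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\id}{\operatorname{id}}
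\newcommand{\lra}{\longrightarrow}

\title[A conjecture of Bazlov and Kirillov]{Affine nil-Coxeter algebras and a conjecture of Bazlov and Kirillov}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{16T05, 20F55, 14M15}
\keywords{Nichols algebra, affine Weyl group, nil-Coxeter algebra, affine Grassmannian}

\begin{document}

\begin{abstract}
The Nichols--Woronowicz algebra of a Weyl group $W$ has one generator for each positive root. We show that its subalgebra generated by the simple roots and the highest root is the quotient of the affine nil-Coxeter algebra by one explicit relation for each fundamental coweight. Its Hilbert series is given by the product formula conjectured by Bazlov and Kirillov in 2002, which was known in type $A$. The proof is uniform and works over any field. We also relate this subalgebra to a zero-dimensional complete intersection in the centraliser of a regular nilpotent element.
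\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In \cite{BLM} Blasiak, Liu and M\'esz\'aros studied the subalgebra of the Fomin--Kirillov algebra \cite{FK} generated by the edges $x_{12},x_{23},\dots,x_{n1}$ of an $n$-cycle. These elements satisfy the relations of the affine nil-Coxeter algebra, which is infinite-dimensional. Nevertheless the subalgebra is finite-dimensional, with Hilbert series
$$[n]_t\prod_{i=1}^{n-1}[i(n-i)]_t,\qquad\text{where } [m]_t=1+t+\dots+t^{m-1}.$$
Bazlov and Kirillov had conjectured in 2002 that a product formula of this kind holds for every Weyl group; see \cite[Conjecture 4.5]{Kir}. In this paper we prove their conjecture.

The mechanism is already visible for $n=3$. Put $u_0=x_{31}$, $u_1=x_{12}$ and $u_2=x_{23}$. The Fomin--Kirillov algebra is then defined by $u_i^2=0$ and
\begin{equation}\label{FK3}
u_0u_1+u_1u_2+u_2u_0=0,\qquad u_0u_2+u_2u_1+u_1u_0=0.
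\end{equation}
Read each word as a gallery in the triangular tiling of the plane, starting from the fundamental alcove. The six galleries end at six translates of that alcove, and the translation vectors in each relation form the Weyl group orbit of a fundamental coweight. We will see that in every type the orbits of the fundamental coweights give relations, and that no others have to be added to the nil-Coxeter relations.

Let $\Phi$ be an irreducible reduced root system with simple roots $\alpha_1,\dots,\alpha_r$, highest root $\theta$ and Weyl group $W$. Let $m_1,\dots,m_r$ be the exponents, and define positive integers $a_1,\dots,a_r$ by
$$\sum_{\beta\in\Phi^+}\beta=a_1\alpha_1+\dots+a_r\alpha_r.$$
Fix a field $\kk$.

\begin{definition}\label{maindef}\leavevmode
\begin{enumerate}
\item Let $V$ be the $\kk$-vector space spanned by symbols $[\alpha]$ for $\alpha\in\Phi$, subject to $[-\alpha]=-[\alpha]$. The \emph{Nichols--Woronowicz algebra} $\Bb$ is the Nichols algebra of $V$ for the braiding $[\alpha]\otimes[\beta]\mapsto[s_\alpha\beta]\otimes[\alpha]$; see Section~\ref{secnich}.
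\item We denote by $\Aa\subset\Bb$ the subalgebra generated by $[\alpha_1],\dots,[\alpha_r]$ and $[\theta]$.
\end{enumerate}
\end{definition}

The algebra $\Bb$ was introduced by Milinski and Schneider \cite{MS}. Bazlov \cite{Baz} showed that over $\C$ it contains both the cohomology ring of the flag variety and the nil-Coxeter algebra of $W$, the latter being generated by the simple roots. The conjecture of Bazlov and Kirillov states that the Hilbert series of $\Aa$ is
\begin{equation}\label{BK}
P_\Aa(t)=\prod_{i=1}^r\frac{1-t^{m_i+1}}{1-t^{m_i}}\;\prod_{i=1}^r\frac{1-t^{a_i}}{1-t}.
\end{equation}

To state our result, let $W_\aff=\langle s_0,\dots,s_r\rangle$ be the affine Weyl group and $A_0$ the fundamental alcove. The affine nil-Coxeter algebra $\Nn$ is generated by $u_0,\dots,u_r$, subject to $u_i^2=0$ and the braid relations of $W_\aff$. It has a basis $u_w$ indexed by $w\in W_\aff$, and we also write $u_A=u_w$ for the alcove $A=wA_0$. For a dominant coweight $\lambda$ we define the \emph{orbit sum}
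\begin{equation}\label{orbitsum}
z_\lambda=\sum_{\mu\in W\lambda}u_{A_0+\mu}\in\Nn.
\end{equation}
We put $z_i=z_{\omega_i}$, where $\omega_1,\dots,\omega_r$ are the fundamental coweights. The element $z_i$ is homogeneous of degree $a_i$. Finally, let $\Pi$ be the set of alcoves in the box $\{0<\alpha_i<1 \text{ for } i=1,\dots,r\}$, and let $f$ be the index of the coroot lattice in the coweight lattice.

\begin{theorem}\label{main}
For every irreducible root system and every field $\kk$, the assignment $u_0\mapsto-[\theta]$ and $u_i\mapsto[\alpha_i]$ for $i=1,\dots,r$ defines a homomorphism $\varphi\colon\Nn\to\Bb$, which induces an isomorphism of graded algebras
$$\Nn/(z_1,\dots,z_r)\xrightarrow{\ \cong\ }\Aa.$$
The elements $\varphi(u_vu_X)$ with $v\in W$ and $X\in\Pi$ form a basis of $\Aa$. In particular, the Hilbert series of $\Aa$ is given by \eqref{BK}, and $\dim\Aa=|W|^2/f$.
\end{theorem}

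We deduce that $\Aa$ is a Frobenius algebra, and that a similar formula holds for the highest short root in place of $\theta$.

The right-hand side of \eqref{BK} is the Poincar\'e polynomial of $W$ multiplied by $\prod_i(1-t^{a_i})/(1-t^{m_i})$, which has the form of the Hilbert series of a complete intersection. Our second theorem locates this complete intersection inside $\Aa$. Take $\kk=\C$, and let $\Gr$ be the affine Grassmannian of the simply connected group with root system $\Phi$. Its homology ring $H_*(\Gr;\C)$ embeds in $\Nn$ by a theorem of Peterson and Lam. By a theorem of Ginzburg and Peterson, it is also the coordinate ring of the centraliser $G^\vee_e$ of a regular nilpotent element $e$ in the Langlands dual group. We denote by $\Nn_W\subset\Nn$ the subalgebra generated by $u_1,\dots,u_r$.

\begin{theorem}\label{mainzero}
The orbit sums $z_1,\dots,z_r$ are Schubert classes in $H_*(\Gr;\C)\cong\C[G^\vee_e]$. Their zero scheme $\ZZ\subset G^\vee_e$ is a complete intersection of length $|W|/f$, supported at one point. The homomorphism $\varphi$ induces an embedding of $\C[\ZZ]$ in $\Aa$,
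$$\begin{tikzcd}
H_*(\Gr;\C)\arrow[hookrightarrow]{r}\arrow[twoheadrightarrow]{d}&\Nn\arrow[twoheadrightarrow]{d}{\varphi}\\
{\C[\ZZ]}\arrow[hookrightarrow]{r}&\Aa\rlap{,}
\end{tikzcd}$$
and multiplication gives an isomorphism of graded vector spaces $\Nn_W\otimes\C[\ZZ]\cong\Aa$.
\end{theorem}

In type $A$, the presentation and the Hilbert series in Theorem~\ref{main} are due to Blasiak--Liu--M\'esz\'aros \cite{BLM}, who establish them already in the Fomin--Kirillov algebra. For other types we know only of the examples of small rank in \cite{Kir}. The outline of our proof is the same as in \cite{BLM}: we find the relations, use them to obtain a spanning set, and prove its independence with skew derivations. Two arguments about alcoves allow us to carry this out in all types. The relations come from a sign-reversing involution (Lemma~\ref{relations}). The independence comes from the fact that, on antidominant alcoves, the derivation attached to a non-simple root has at most one term (Lemma~\ref{lowering}).

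Several of the ingredients have appeared in other contexts. The length generating function of the box $\Pi$ was studied by Stembridge and Waugh \cite{SW}, and the corresponding factorisation of Schubert classes in $H_*(\Gr)$ by Magyar \cite{Mag}. Relations in $\Bb$ indexed by Weyl group orbits occur in the model of Lenart and Maeno \cite{LM} for the $K$-theory of flag varieties. Operators which lower an element in the Bruhat order by a prescribed reflection are used in \cite{FK} and, for affine permutations, in \cite{Lee}.

The paper is organised as follows. Section~\ref{secgen} collects what we need about Nichols--Woronowicz algebras and alcoves. In Section~\ref{secmain} we prove Theorem~\ref{main} and give examples. In Sections~\ref{secshort} and~\ref{secdual} we treat the highest short root and the Frobenius property, and Section~\ref{seczero} is devoted to Theorem~\ref{mainzero}. The appendix proves a standard criterion for vanishing in $\Bb$.

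\section{Generalities}\label{secgen}

\subsection{Notation}

We view roots as linear forms on a real vector space $\ttt$ of dimension $r$, so that coroots and coweights lie in $\ttt$. We put $\alpha_0=-\theta$ and denote the longest element of $W$ by $w_0$. For two roots $\beta$ and $\delta$ we set
$$\eps(\beta,\delta)=\begin{cases}1&\text{if }\delta=\beta,\\-1&\text{if }\delta=-\beta,\\0&\text{otherwise.}\end{cases}$$
The Hilbert series of a graded algebra $R=\bigoplus_{n\ge0}R_n$ is $P_R(t)=\sum_n\dim(R_n)t^n$.

\subsection{Nichols--Woronowicz algebras}\label{secnich}

Let $\Psi$ be the braiding from Definition~\ref{maindef}, and let $\Psi_j$ be its action on the factors $j$ and $j+1$ of $V^{\otimes n}$. The $\Psi_j$ satisfy the braid relations. Hence a reduced word for a permutation $\sigma\in S_n$ defines an operator $\Psi_\sigma$ which depends only on $\sigma$. The kernels of the symmetrisers $\Sigma_n=\sum_{\sigma\in S_n}\Psi_\sigma$ form an ideal in the tensor algebra, and
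$$\Bb=\bigoplus_{n\ge0}V^{\otimes n}/\ker\Sigma_n;$$
see \cite{Baz}. We have $\Bb_0=\kk$ and $\Bb_1=V$. We give the monomial $[\delta_1]\cdots[\delta_n]$ the \emph{$W$-degree} $s_{\delta_1}\cdots s_{\delta_n}$. The braiding preserves it, so $\Bb$ is also graded by $W$.

For $\beta\in\Phi$ we define an operator on the tensor algebra by
\begin{equation}\label{partial}
\partial_\beta\big([\delta_1]\cdots[\delta_n]\big)=\sum_{j=1}^n\eps\big(\beta,\,s_{\delta_1}\cdots s_{\delta_{j-1}}\delta_j\big)\,[\delta_1]\cdots[\delta_{j-1}][\delta_{j+1}]\cdots[\delta_n].
\end{equation}
It sends elements of $W$-degree $g$ to elements of $W$-degree $s_\beta g$. If $x$ has $W$-degree $g$, then \eqref{partial} gives the twisted Leibniz rule
\begin{equation}\label{leibniz}
\partial_\beta(xy)=\partial_\beta(x)\,y+x\,\partial_{g^{-1}\beta}(y).
\end{equation}
The following well-known criterion is proved in the appendix.

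\begin{lemma}\label{criterion}
The operators $\partial_\beta$ descend to $\Bb$. An element $x\in\Bb_n$ with $n\ge1$ is zero if and only if $\partial_\beta x=0$ for all $\beta\in\Phi^+$.
\end{lemma}

\begin{example}\label{square}
For any root $\delta$ we have $\partial_\beta([\delta]^2)=\big(\eps(\beta,\delta)+\eps(\beta,-\delta)\big)[\delta]=0$. Hence $[\delta]^2=0$ in $\Bb$.
\end{example}

\subsection{Background on alcoves}

For $\beta\in\Phi^+$ and $n\in\Z$, let $H_{\beta,n}\subset\ttt$ be the hyperplane $\{\beta=n\}$. The reflection in it is
$$s_{\beta,n}(p)=s_\beta(p)+n\beta^\vee.$$
The alcoves are the connected components of the complement of all these hyperplanes. For an alcove $A$, let $k_\beta(A)$ be the integer such that $k_\beta(A)<\beta<k_\beta(A)+1$ on $A$. If $\mu$ is a coweight, then $A+\mu$ is again an alcove, and
\begin{equation}\label{kbeta}
k_\beta(A+\mu)=k_\beta(A)+\beta(\mu),\qquad k_\beta(s_{\beta,n}A)=2n-k_\beta(A)-1.
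\end{equation}
The fundamental alcove has $k_\beta(A_0)=0$ for all $\beta\in\Phi^+$. The hyperplane $H_{\beta,n}$ separates $A$ from $A_0$ if and only if
\begin{equation}\label{separate}
1\le n\le k_\beta(A)\qquad\text{or}\qquad k_\beta(A)+1\le n\le0.
\end{equation}
The number of separating hyperplanes is therefore
$$\ell(A)=\sum_{\beta\in\Phi^+}|k_\beta(A)|.$$
An alcove is \emph{dominant} if $k_{\alpha_i}(A)\ge0$ for $i=1,\dots,r$, or equivalently if $k_\beta(A)\ge0$ for all $\beta\in\Phi^+$.

An \emph{affine root} is a function $\gamma=\delta+n$ on $\ttt$ with $\delta\in\Phi$ and $n\in\Z$. We write $\bar\gamma=\delta$ for its linear part and $s_\gamma$ for the reflection in its zero set. It is \emph{positive} if it is positive on $A_0$. The positive affine root vanishing on $H_{\beta,n}$ is $\eta(n)(\beta-n)$, where
$$\eta(n)=\begin{cases}1&\text{if }n\le0,\\-1&\text{if }n\ge1.\end{cases}$$
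The simple affine roots are $\tilde\alpha_0=1-\theta$ and $\tilde\alpha_i=\alpha_i$ for $i\ge1$, and $s_i=s_{\tilde\alpha_i}$. We denote the linear part of $w\in W_\aff$ by $\bar w\in W$. Thus, for all $i=0,\dots,r$, the linear parts of $\tilde\alpha_i$ and $s_i$ are $\alpha_i$ and $s_{\alpha_i}$.

We will use the following standard facts; see \cite[Chapters 4 and 5]{Hum}.

\begin{theorem}\label{coxeter}\leavevmode
\begin{enumerate}
\item The group $W_\aff$ permutes the alcoves simply transitively, and $\ell(wA_0)$ is the Coxeter length $\ell(w)$.
\item Let $w=s_{i_1}\cdots s_{i_n}$ be a reduced expression, and put $w_j=s_{i_1}\cdots s_{i_j}$. The affine roots $\gamma_j=w_{j-1}\tilde\alpha_{i_j}$ are positive and distinct, and their zero sets are all the hyperplanes separating $wA_0$ from $A_0$. The zero set of $\gamma_j$ is the common wall of $w_{j-1}A_0$ and $w_jA_0$, and deleting the letter $s_{i_j}$ from the expression gives $s_{\gamma_j}w$.
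\item We have $\ell(s_{\beta,n}A)<\ell(A)$ if and only if $H_{\beta,n}$ separates $A$ from $A_0$.
\item Every alcove is uniquely of the form $vA$ with $v\in W$ and $A$ dominant, and then $\ell(vA)=\ell(v)+\ell(A)$.
\end{enumerate}
\end{theorem}

We also need Bott's formula (see \cite{Bott} or \cite[Section 8.9]{Hum})
\begin{equation}\label{bott}
\sum_{w\in W_\aff}t^{\ell(w)}=\prod_{i=1}^r\frac{1-t^{m_i+1}}{(1-t)(1-t^{m_i})}.
\end{equation}

\subsection{The fundamental box}

For a coweight $\mu$ we put
$$|\mu|=\ell(A_0+\mu)=\sum_{\beta\in\Phi^+}|\beta(\mu)|.$$
This function is $W$-invariant and additive on dominant coweights, and $|\omega_i|=a_i$. The set $\Pi$ consists of the alcoves $X$ with $k_{\alpha_i}(X)=0$ for $i=1,\dots,r$. The next lemma is known; \textit{cf.} \cite{SW}.

\begin{lemma}\label{box}
We have $|\Pi|=|W|/f$, and the polynomial $\sum_{v\in W}\sum_{X\in\Pi}t^{\ell(v)+\ell(X)}$ is equal to the right-hand side of \eqref{BK}.
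\end{lemma}

\begin{proof}
The box is a fundamental domain for the coweight lattice, while a fundamental domain for the coroot lattice has the volume of $|W|$ alcoves. This gives the first claim.

By \eqref{kbeta}, every dominant alcove is uniquely of the form $X+\lambda$ with $X\in\Pi$ and $\lambda$ a dominant coweight, and $\ell(X+\lambda)=\ell(X)+|\lambda|$. Together with Theorem~\ref{coxeter}(4), this yields
$$\sum_{w\in W_\aff}t^{\ell(w)}=\Big(\sum_{v\in W}\sum_{X\in\Pi}t^{\ell(v)+\ell(X)}\Big)\prod_{i=1}^r\frac1{1-t^{a_i}}.$$
The second claim now follows from \eqref{bott}.
\end{proof}

\subsection{The affine nil-Coxeter algebra}\label{secnil}

The algebra $\Nn$ is graded by length, and its multiplication is
$$u_wu_y=\begin{cases}u_{wy}&\text{if }\ell(wy)=\ell(w)+\ell(y),\\0&\text{otherwise.}\end{cases}$$
The subalgebra $\Nn_W$ is spanned by the $u_v$ with $v\in W$. Let $\m\subset\Nn_W$ be the nilpotent ideal spanned by those with $v\ne1$. By Theorem~\ref{coxeter}(4), the right ideal $\m\Nn$ of $\Nn$ is spanned by the $u_A$ for which $A$ is not dominant. It is annihilated by left multiplication by $u_{w_0}$.

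\section{Proof of the main theorem}\label{secmain}

We first construct $\varphi$ and lift the operators $\partial_\beta$ to $\Nn$. The rest of the argument then takes place among alcoves.

\subsection{The homomorphism $\varphi$}

For $\beta\in\Phi^+$ we define a linear operator on $\Nn$ by
\begin{equation}\label{D}
D_\beta u_A=\sum_{n\,:\;\ell(s_{\beta,n}A)=\ell(A)-1}\eta(n)\,u_{s_{\beta,n}A}.
\end{equation}
By Theorem~\ref{coxeter}(2) and (3), for any reduced expression $w=s_{i_1}\cdots s_{i_n}$ we can rewrite this as
\begin{equation}\label{Dword}
D_\beta u_w=\sum_{j=1}^n\eps(\beta,\bar\gamma_j)\,u_{i_1}\cdots u_{i_{j-1}}u_{i_{j+1}}\cdots u_{i_n},\qquad \bar\gamma_j=s_{\alpha_{i_1}}\cdots s_{\alpha_{i_{j-1}}}\alpha_{i_j}.
\end{equation}

\begin{lemma}\label{phi}
There is a homomorphism of graded algebras $\varphi\colon\Nn\to\Bb$ with $\varphi(u_i)=[\alpha_i]$ for $i=0,\dots,r$. Its image is $\Aa$, and $\partial_\beta\circ\varphi=\varphi\circ D_\beta$ for all $\beta\in\Phi^+$.
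\end{lemma}

\begin{proof}
For a word $\mathbf i=(i_1,\dots,i_n)$, put $x_{\mathbf i}=[\alpha_{i_1}]\cdots[\alpha_{i_n}]\in\Bb$. We show by induction on $n$ that there is a linear map $\varphi\colon\Nn_n\to\Bb_n$ with $\varphi(u_{i_1}\cdots u_{i_n})=x_{\mathbf i}$ for all words of length $n$. For $n\le1$ this is clear. Let $n\ge2$. We have to check that reduced words for the same element give the same $x_{\mathbf i}$, and that non-reduced words give zero.

Let $\mathbf i$ be a reduced word for $w$. Comparing \eqref{partial} with \eqref{Dword} and using the statement for $n-1$, we get
\begin{equation}\label{intertwine}
\partial_\beta x_{\mathbf i}=\varphi(D_\beta u_w).
\end{equation}
The right-hand side depends only on $w$. By Lemma~\ref{criterion}, so does $x_{\mathbf i}$.

Now let $\mathbf i$ be non-reduced. If $(i_1,\dots,i_{n-1})$ is non-reduced too, then $x_{\mathbf i}=0$ by induction. Otherwise $s_{i_1}\cdots s_{i_{n-1}}$ has a reduced word ending in $i_n$. By induction $x_{\mathbf i}$ is then a left multiple of $[\alpha_{i_n}]^2$, which vanishes by Example~\ref{square}.

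The resulting map $\varphi$ is multiplicative by construction, and \eqref{intertwine} gives the last claim.
\end{proof}

\subsection{Orbit sums}

The element $z_\lambda$ from \eqref{orbitsum} is homogeneous of degree $|\lambda|$.

\begin{lemma}\label{relations}
For every dominant coweight $\lambda$ and every $\beta\in\Phi^+$, we have $D_\beta z_\lambda=0$. Hence $\varphi(z_\lambda)=0$ if $\lambda\ne0$.
\end{lemma}

\begin{proof}
For $\mu\in W\lambda$ and $n\in\Z$, consider the alcove
$$B(\mu,n)=s_{\beta,n}(A_0+\mu)=s_\beta A_0+s_\beta\mu+n\beta^\vee.$$
Let $T$ be the set of pairs $(\mu,n)$ with $\ell(B(\mu,n))=|\lambda|-1$. By \eqref{D} we have
$$D_\beta z_\lambda=\sum_{(\mu,n)\in T}\eta(n)\,u_{B(\mu,n)}.$$
Define an involution of $W\lambda\times\Z$ by
$$(\mu,n)\longmapsto(\mu',n')=\big(s_\beta\mu,\;n-\beta(\mu)\big).$$
Since
$$s_\beta\mu'+n'\beta^\vee=\mu-\beta(\mu)\beta^\vee+n\beta^\vee=s_\beta\mu+n\beta^\vee,$$
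we have $B(\mu',n')=B(\mu,n)$. In particular, the involution preserves $T$.

Let $(\mu,n)\in T$. By Theorem~\ref{coxeter}(3), the hyperplane $H_{\beta,n}$ separates $A_0+\mu$ from $A_0$. By \eqref{separate}, either $1\le n\le\beta(\mu)$ or $\beta(\mu)+1\le n\le0$. In the first case $n'\le0$, and in the second $n'\ge1$. So the involution has no fixed points on $T$, and $\eta(n')=-\eta(n)$. The terms of $D_\beta z_\lambda$ therefore cancel in pairs.

The second claim follows from Lemmas~\ref{phi} and~\ref{criterion}.
\end{proof}

Next we describe multiplication by an orbit sum.

\begin{lemma}\label{shift}
For a dominant alcove $A$ and a dominant coweight $\lambda$, we have
$$u_Az_\lambda\equiv u_{A+\lambda}\pmod{\m\Nn}.$$
\end{lemma}

\begin{proof}
Write $A=wA_0$. If $A_0+\mu=yA_0$, then $wyA_0=A+\bar w\mu$. As $\bar w$ permutes $W\lambda$, we see that $u_Az_\lambda$ is the sum of the $u_{A+\mu}$ over those $\mu\in W\lambda$ for which $\ell(A+\mu)=\ell(A)+|\mu|$. By \eqref{kbeta}, this condition means that
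\begin{equation}\label{compatible}
k_\beta(A)\,\beta(\mu)\ge0\qquad\text{for all }\beta\in\Phi^+.
\end{equation}
It holds for $\mu=\lambda$. Any other $\mu\in W\lambda$ has $\alpha_i(\mu)<0$ for some $i\ge1$. If it satisfies \eqref{compatible}, then $k_{\alpha_i}(A)=0$, and so $k_{\alpha_i}(A+\mu)<0$. Thus $A+\mu$ is not dominant, and $u_{A+\mu}\in\m\Nn$.
\end{proof}

Let $J=\Nn z_1+\dots+\Nn z_r$ be the left ideal generated by $z_1,\dots,z_r$.

\begin{corollary}\label{span}
For each $X\in\Pi$, choose $y_X\in\Nn$ with $y_X\equiv u_X\pmod{\m\Nn}$. Then the elements $u_vy_X$ with $v\in W$ and $X\in\Pi$ span $\Nn/J$.
\end{corollary}

\begin{proof}
Consider the left $\Nn_W$-submodule $L=J+\sum_X\Nn_Wy_X$ of $\Nn$. We claim that every $u_A$ lies in $L+\m\Nn$. This is clear if $A$ is not dominant or if $A\in\Pi$. In the remaining case $A$ is dominant and $k_{\alpha_i}(A)\ge1$ for some $i$. Then $A-\omega_i$ is dominant, and $u_A\equiv u_{A-\omega_i}z_i$ by Lemma~\ref{shift}.

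Thus $\Nn=L+\m\Nn$. Iterating, we get $\Nn=L+\m^j\Nn$ for all $j$. As $\m$ is nilpotent, $\Nn=L$.
\end{proof}

\subsection{Lowering operators}

In general, $D_\beta u_A$ has several terms of different signs, which makes products of these operators hard to control. The difficulty disappears after multiplication by $u_{w_0}$, provided that $\beta$ is not simple. For a dominant alcove $A$, we put
$$e_A=u_{w_0}u_A=u_{w_0A}.$$
For $\beta\in\Phi^+$ we write $\beta^*=-w_0\beta$. This is a positive root, and it is simple if and only if $\beta$ is. We also put
$$A^\beta=s_{\beta,k_\beta(A)}A.$$
By \eqref{kbeta} we have $k_\beta(A^\beta)=k_\beta(A)-1$. Hence the map $A\mapsto A^\beta$ is injective on the set of alcoves.

\begin{lemma}\label{lowering}
Let $A$ be a dominant alcove and $\beta$ a positive root which is not simple. Then
$$D_{\beta^*}e_A=\begin{cases}e_{A^\beta}&\text{if $A^\beta$ is dominant and }\ell(A^\beta)=\ell(A)-1,\\0&\text{otherwise.}\end{cases}$$
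\end{lemma}

\begin{proof}
Write $A=xA_0$ and $k=k_\beta(A)$. A reduced word for $w_0$ followed by a reduced word for $x$ is a reduced word for $w_0x$. We apply \eqref{Dword} to it.

A letter in the first part has $\gamma_j=\delta$ for some $\delta\in\Phi^+$. Deleting it can leave a reduced word only if $\ell(s_\delta w_0)=\ell(w_0)-1$. Since $\ell(s_\delta w_0)=\ell(w_0)-\ell(s_\delta)$, the root $\delta$ must then be simple. As $\beta^*$ is not simple, these letters contribute nothing.

A letter in the second part has $\gamma_j=w_0\gamma$, where $\gamma$ is a positive affine root whose zero set separates $A$ from $A_0$. It can contribute only if $\bar\gamma=\pm\beta$. By \eqref{separate}, this means that $\gamma=n-\beta$ with $1\le n\le k$. Then $\bar\gamma_j=\beta^*$, so the sign in \eqref{Dword} is $+1$. Put $A'=s_{\beta,n}A$. The contribution is $e_{A'}$ if $A'$ is dominant and $\ell(A')=\ell(A)-1$, and it is zero otherwise. It remains to show that these two conditions force $n=k$.

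Let $k'=k_\beta(A')=2n-k-1$. Then $k-k'$ is odd and positive, and $k'\ge0$ because $A'$ is dominant. Reflect $A$ successively in the hyperplanes
$$H_{\beta,k},\ H_{\beta,k-1},\ \dots,\ H_{\beta,k'+1}.$$
The reflection in $H_{\beta,j}$ is applied to an alcove with $k_\beta=j\ge1$. It therefore lowers the length, by \eqref{separate} and Theorem~\ref{coxeter}(3), and it produces an alcove with $k_\beta=j-1$. The composite of an odd number of these reflections is a reflection $s_{\beta,n''}$. Here $2n''-k-1=k'$, so $n''=n$, and the last alcove is $A'$. Consequently
$$1=\ell(A)-\ell(A')\ge k-k'.$$
Hence $k'=k-1$, that is, $n=k$.
\end{proof}

Inside the box, only non-simple roots are needed.

\begin{corollary}\label{dual}
Let $X\in\Pi$ have length $n$. There is a product $D_X$ of $n$ operators $D_\beta$ such that $D_Xe_X=u_{w_0}$, while $D_Xe_Y=0$ for every dominant alcove $Y\ne X$ of length $n$.
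\end{corollary}

\begin{proof}
A reduced word gives a gallery $A_0=X_0,X_1,\dots,X_n=X$ with $\ell(X_j)=j$. Let $H_{\beta_j,n_j}$ be the wall between $X_{j-1}$ and $X_j$. It separates $X$ from $A_0$, so $1\le n_j\le k_{\beta_j}(X)$. As $X\in\Pi$, the root $\beta_j$ is not simple. The gallery therefore never leaves the box, and all the $X_j$ are dominant. The wall $H_{\beta_j,n_j}$ of $X_j$ separates $X_j$ from $A_0$, so $k_{\beta_j}(X_j)=n_j$ and $X_{j-1}=X_j^{\beta_j}$.

Put $D_X=D_{\beta_1^*}\cdots D_{\beta_n^*}$. Lemma~\ref{lowering} gives $D_Xe_X=e_{A_0}=u_{w_0}$. Suppose that $Y$ is dominant of length $n$ and $D_Xe_Y\ne0$. By the same lemma, applying the maps $A\mapsto A^{\beta_j}$ to $Y$ for $j=n,\dots,1$ produces an alcove of length $0$, which is $A_0$. These maps are injective, so $Y=X$.
\end{proof}

\subsection{Proof of the isomorphism}

\begin{proof}[Proof of Theorem~\ref{main}]
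Let $K=\ker\varphi$. By Lemma~\ref{phi}, it is a graded two-sided ideal which is stable under all the $D_\beta$. It does not contain $1$, and it contains $J$ by Lemma~\ref{relations}. Let $M\subset\Nn$ be the span of the elements $u_vu_X=u_{vX}$ with $v\in W$ and $X\in\Pi$. Corollary~\ref{span} gives $\Nn=M+J$. We will show that $M\cap K=0$.

First we check that $u_{w_0}\notin K$. For $v\in W$, all hyperplanes separating $vA_0$ from $A_0$ pass through the origin. Hence \eqref{D} gives $D_{\alpha_i}u_v=u_{s_iv}$ whenever $1\le i\le r$ and $\ell(s_iv)<\ell(v)$. A product of such operators sends $u_{w_0}$ to $1$, so indeed $u_{w_0}\notin K$.

Now suppose that
$$y=\sum_{v,X}c_{v,X}\,u_vu_X$$
is a non-zero homogeneous element of $M\cap K$. Among the $v$ which occur with a non-zero coefficient, choose $v_1$ of minimal length. If $\ell(v)\ge\ell(v_1)$, then $u_{w_0v_1^{-1}}u_v$ equals $u_{w_0}$ for $v=v_1$ and vanishes otherwise. Therefore
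$$u_{w_0v_1^{-1}}\,y=\sum_{X\in\Pi}c_{v_1,X}\,e_X\in K.$$
As $y$ is homogeneous, all the alcoves which occur in this sum have the same length. Choose $X$ with $c_{v_1,X}\ne0$ and apply the operator $D_X$ from Corollary~\ref{dual}. We get $c_{v_1,X}u_{w_0}\in K$, a contradiction.

Thus $M\cap K=0$. Together with $\Nn=M+J$ and $J\subset K$, this gives $K=J$ and $\Nn=M\oplus K$. In particular $J$ is a two-sided ideal, so it equals $(z_1,\dots,z_r)$, and $\varphi$ maps $M$ isomorphically onto $\Aa$. The Hilbert series and the dimension are given by Lemma~\ref{box}.
\end{proof}

\subsection{Examples and comments}

\begin{example}
Let $\Phi$ be of type $C_2$, with $\alpha_1=x_1-x_2$, $\alpha_2=2x_2$ and $\theta=2x_1$. The fundamental coweights are $\omega_1=(1,0)$ and $\omega_2=(\frac12,\frac12)$. Each has an orbit of size four, and we find
\begin{align*}
z_1&=u_0u_1u_2u_1+u_1u_2u_1u_0+u_1u_0u_1u_2+u_2u_1u_0u_1,\\
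z_2&=u_0u_1u_0+u_2u_1u_2+u_0u_2u_1+u_1u_0u_2.
\end{align*}
The box consists of the alcoves $wA_0$ for $w=1,\ s_0,\ s_0s_1,\ s_0s_1s_2$. Hence $\Aa$ has dimension $32$ and Hilbert series $(1+t)^3(1+t^2)^2$.
\end{example}

\begin{example}
The degrees $a_i$ of the relations can be read off from the tables in \cite{Bou}:
$$
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|l|l}
\Phi&a_1,\dots,a_r&\dim\Aa\\\hline
A_r&i(r+1-i)&r!\,(r+1)!\\
B_r&i(2r-i)&2^{2r-1}(r!)^2\\
C_r&i(2r-i+1)\text{ for }i<r,\ \ a_r=\binom{r+1}{2}&2^{2r-1}(r!)^2\\
D_r&i(2r-i-1)\text{ for }i<r-1,\ \ a_{r-1}=a_r=\binom{r}{2}&2^{2r-4}(r!)^2\\
E_6&16,22,30,42,30,16&51840^2/3\\
E_7&34,49,66,96,75,52,27&2903040^2/2\\
E_8&92,136,182,270,220,168,114,58&696729600^2\\
F_4&16,30,42,22&1152^2\\
G_2&10,6&144
\end{array}
$$
The root systems $B_r$ and $C_r$ have the same algebra $\Bb$, but for $r\ge3$ they give subalgebras with different Hilbert series.
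\end{example}

\begin{remark}
The algebra $\Bb$ is a quotient of the bracket algebra of Kirillov and Maeno \cite{KM}, which in type $A$ is the Fomin--Kirillov algebra. The conjecture \eqref{BK} concerns $\Bb$, and our proof that $\varphi(z_i)=0$ relies on Lemma~\ref{criterion}, which is specific to $\Bb$. In type $A$ the relations hold already in the bracket algebra, by \cite{BLM}. We do not decide here whether this is so in other types.
\end{remark}

\section{Extensions: Short roots, duality and the affine Grassmannian}

\subsection{The highest short root}\label{secshort}

Assume that $\Phi$ has two root lengths, and let $\theta_s$ be the highest short root. Define $a_i^\vee$ by $\sum_{\beta\in\Phi^+}\beta^\vee=\sum_ia_i^\vee\alpha_i^\vee$.

\begin{corollary}
The subalgebra of $\Bb$ generated by $[\alpha_1],\dots,[\alpha_r]$ and $[\theta_s]$ has dimension $|W|^2/f$. Its Hilbert series is given by \eqref{BK} with $a_i^\vee$ in place of $a_i$.
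\end{corollary}

\begin{proof}
The map $[\alpha]\mapsto[\alpha^\vee]$ respects the braidings, so it identifies the Nichols--Woronowicz algebras of $\Phi$ and $\Phi^\vee$. The highest root of $\Phi^\vee$ is $\theta_s^\vee$, and the two root systems have the same exponents and the same index $f$. Now apply Theorem~\ref{main} to $\Phi^\vee$.
\end{proof}

\subsection{Poincar\'e duality}\label{secdual}

By \eqref{BK}, the top degree of $\Aa$ is $d=a_1+\dots+a_r$, and $\Aa_d$ is one-dimensional. The usual argument for finite-dimensional Nichols algebras now applies to $\Aa$; \textit{cf.} \cite{BLM}.

\begin{proposition}
For every $j$, the multiplication $\Aa_j\times\Aa_{d-j}\to\Aa_d$ is a perfect pairing. In particular, $\Aa$ is a Frobenius algebra.
\end{proposition}

\begin{proof}
Let $x\in\Aa_n$ satisfy $x\Aa_{>0}=0$, where $n<d$. We claim that $x=0$. The generators of $\Aa$ are homogeneous for the $W$-grading, so we may assume that $x$ is too. Note that $\Aa$ is stable under all the $\partial_\beta$.

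We show by induction on $j$ that
$$(\partial_{\beta_j}\cdots\partial_{\beta_1}x)\,\Aa_{>j}=0$$
for all roots $\beta_1,\dots,\beta_j$. The case $j=0$ is our assumption. Let $x'=\partial_{\beta_{j-1}}\cdots\partial_{\beta_1}x$ have $W$-degree $g$, and let $y\in\Aa_{>j}$. By induction, both $x'y$ and $x'\,\partial_{g^{-1}\beta_j}(y)$ vanish. Then \eqref{leibniz} gives $\partial_{\beta_j}(x')\,y=0$, as required.

For $j=n$, the element $\partial_{\beta_n}\cdots\partial_{\beta_1}x$ is a scalar which annihilates $\Aa_d\ne0$. All these scalars are therefore zero, and $x=0$ by repeated use of Lemma~\ref{criterion}.

It follows that every non-zero homogeneous element of $\Aa$ has a non-zero right multiple of degree $d$. So the pairing has trivial left kernel for every $j$. Applying this to $j$ and to $d-j$ shows that it is perfect.
\end{proof}

\subsection{A zero scheme in the regular centraliser}\label{seczero}

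From now on $\kk=\C$. Let $G$ be the simply connected complex group with root system $\Phi$, and let $\Gr$ be its affine Grassmannian. The homology $H_*(\Gr;\C)$ is a commutative ring, which we grade by half the homological degree. It is a polynomial ring on generators of degrees $m_1,\dots,m_r$. Ginzburg and Peterson identified it with $\C[G^\vee_e]$, where $G^\vee$ is the Langlands dual group, of adjoint type, and $e$ is a regular nilpotent element of its Lie algebra; see \cite{Gin} and \cite[Theorem 1.1]{YZ}.

The Schubert classes $\xi_A$ form a basis of $H_*(\Gr;\C)$ indexed by the dominant alcoves. We use the following description of this ring; see \cite[Section 5]{Lam}.

\begin{theorem}[Peterson, Lam]\label{peterson}
The subspace
$$\Ff=\Big\{x\in\Nn:\ \sum_{\beta\in\Phi^+}\chi(\beta^\vee)\,D_\beta x=0\ \text{ for all }\chi\in\ttt^*\Big\}$$
is a commutative subalgebra of $\Nn$. For each dominant alcove $A$, it contains a unique element congruent to $u_A$ modulo $\m\Nn$. Sending $\xi_A$ to this element defines an isomorphism of graded algebras $H_*(\Gr;\C)\cong\Ff$.
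\end{theorem}

In \cite{Lam} the Schubert classes are indexed by minimal representatives of $W_\aff/W$. Our formulation differs from that one by the anti-automorphism $u_w\mapsto u_{w^{-1}}$. From now on we identify $H_*(\Gr;\C)$ with $\Ff$.

\begin{proof}[Proof of Theorem~\ref{mainzero}]
By Lemma~\ref{relations}, the orbit sum $z_i$ lies in $\Ff$. Its only dominant term is $u_{A_0+\omega_i}$, so it is the Schubert class $\xi_{A_0+\omega_i}$. By definition, $\C[\ZZ]=\Ff/(z_1,\dots,z_r)$.

Let $A$ be a dominant alcove. As $\m\Nn$ is a right ideal, Lemma~\ref{shift} gives $\xi_Az_i\equiv u_Az_i\equiv u_{A+\omega_i}$. The uniqueness in Theorem~\ref{peterson} then yields the known factorisation
$$\xi_Az_i=\xi_{A+\omega_i};$$
\textit{cf.} \cite{Mag}. Hence the $\xi_X$ with $X\in\Pi$ span $\C[\ZZ]$, and $\dim\C[\ZZ]\le|\Pi|$.

Since $\varphi(z_i)=0$, we have a well-defined graded linear map
$$\Nn_W\otimes\C[\ZZ]\lra\Aa,\qquad x\otimes y\longmapsto\varphi(xy).$$
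It is surjective by Corollary~\ref{span}, applied with $y_X=\xi_X$. Its source has dimension at most $|W|\,|\Pi|$, which is $\dim\Aa$ by Theorem~\ref{main}. So it is an isomorphism. In particular, $\C[\ZZ]$ embeds in $\Aa$ and has dimension $|\Pi|=|W|/f$.

Finally, $z_1,\dots,z_r$ are $r$ homogeneous elements of positive degree in a polynomial ring on $r$ generators, and the quotient is finite-dimensional. They therefore have a single common zero and form a regular sequence.
\end{proof}

\begin{remark}
Theorem~\ref{mainzero} gives a meaning to each of the numbers in \eqref{BK}. The algebra $\C[\ZZ]$ has generators of degrees $m_i$ and relations of degrees $a_i$, so that
$$P_{\C[\ZZ]}(t)=\prod_{i=1}^r\frac{1-t^{a_i}}{1-t^{m_i}},\qquad P_{\Nn_W}(t)=\prod_{i=1}^r\frac{1-t^{m_i+1}}{1-t},$$
and \eqref{BK} is the product of these two series.
\end{remark}

\section*{Appendix. The derivation criterion}

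We include a proof of Lemma~\ref{criterion} (\textit{cf.} \cite{MS,Baz}) to make clear that it does not depend on the characteristic of $\kk$.

\begin{proof}[Proof of Lemma~\ref{criterion}]
Let $\tau_1,\dots,\tau_{n-1}$ be the adjacent transpositions in $S_n$. Every permutation is uniquely a product $\sigma\cdot\tau_1\tau_2\cdots\tau_{j-1}$ with $\sigma\in\langle\tau_2,\dots,\tau_{n-1}\rangle$ and $1\le j\le n$, and lengths add in this product. Hence
$$\Sigma_n=(\id\otimes\Sigma_{n-1})\circ\sum_{j=1}^n\Psi_1\Psi_2\cdots\Psi_{j-1}.$$
The operator $\Psi_1\cdots\Psi_{j-1}$ sends the monomial $[\delta_1]\cdots[\delta_n]$ to
$$[s_{\delta_1}\cdots s_{\delta_{j-1}}\delta_j]\otimes[\delta_1]\cdots[\delta_{j-1}][\delta_{j+1}]\cdots[\delta_n].$$
Since $[\delta]=\sum_{\beta\in\Phi^+}\eps(\beta,\delta)[\beta]$ for every root $\delta$, comparison with \eqref{partial} gives
$$\Sigma_n(x)=\sum_{\beta\in\Phi^+}[\beta]\otimes\Sigma_{n-1}(\partial_\beta x)$$
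for all $x\in V^{\otimes n}$. The $[\beta]$ with $\beta\in\Phi^+$ form a basis of $V$. Thus $x\in\ker\Sigma_n$ if and only if $\partial_\beta x\in\ker\Sigma_{n-1}$ for all $\beta\in\Phi^+$. As $\partial_{-\beta}=-\partial_\beta$, both statements follow.
\end{proof}

\end{document}
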